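\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lww}{\mathcal{L}_{\omega_1,\omega}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\tp}{tp}

\title{The Complexity of Indivisibility}
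\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the indivisible countable homogeneous structures form a complete $\bPi^1_2$ set, so they have no characterization of lower logical complexity than the definition. This holds already for rank linear binary structures with free amalgamation, and for homogeneous metric spaces. We deduce that indivisibility of directed graphs and elementary indivisibility of triangle-free graphs are $\bPi^1_2$-complete too. We also construct a divisible rank linear structure with free amalgamation in a finite ternary language, which is a counterexample to a characterization of indivisibility stated by Sauer.
\end{abstract}

\maketitle

\section{Introduction}

The pigeonhole principle has a version for every kind of infinite object. However the rationals are split in two, one part contains a dense linear order, and however the random graph is split in two, one part contains a random graph. The ordered integers, on the other hand, do not survive being cut at zero. The oldest question in the partition theory of countable structures is what separates the first two examples from the third.

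\begin{definition}
A relational structure $\cM$ is \emph{indivisible} if every colouring of its points in two colours is constant on the image of some embedding $\cM\to\cM$. Otherwise it is \emph{divisible}. If the embedding can always be taken to be elementary, or $\Lww$-elementary, then $\cM$ is \emph{elementarily indivisible}, or \emph{$\Lww$-elementarily indivisible}, respectively.
\end{definition}

The first notion goes back to Fra\"iss\'e \cite{Fr}. The second was studied by Hasson, Kojman and Onshuus \cite{HKO}, who asked how much symmetry it forces. Meir answered their questions in \cite{Me16,Me17} by means of finite and infinite lexicographic products, and introduced the third notion in \cite{Me17}. For countable homogeneous structures the three coincide. Behind all of this work lies the following problem.

\begin{question}\label{Qmain}
Which countable structures are (elementarily) indivisible? In particular, which homogeneous ones?
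\end{question}

Several classes have been settled. Komj\'ath and R\"odl \cite{KR} proved that the triangle-free Henson graph is indivisible, and El-Zahar and Sauer treated the other Henson graphs and the Henson digraphs \cite{ES89,ES93}. Call a homogeneous structure \emph{rank linear} if the ages of its orbits over finite sets are linearly ordered by inclusion. By Sauer's work \cite{Sa03}, a homogeneous structure with free amalgamation in a finite binary language is indivisible if and only if it is rank linear. In \cite[Theorem 2.1]{Sa20} the same equivalence is stated for all $\omega$-categorical homogeneous structures with free amalgamation. For further sufficient conditions see \cite{CDP,Sa12}.

Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} characterized the indivisible homogeneous ultrametric spaces, by a well-foundedness condition. Section~1 of their paper records two expectations. One, attributed to Sauer, is that the criterion for binary free amalgamation extends to infinite binary languages. The other is that indivisible metric spaces in general probably have no good characterization.

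We show that Question \ref{Qmain} has no answer simpler than the definition. Indivisibility has the form ``for every colouring there is an embedding'', so it is a $\bPi^1_2$ property of structures with universe $\omega$. This bound is attained.

\begin{theorem}\label{main}
Each of the following sets of structures with universe $\omega$ is $\bPi^1_2$-complete.
\begin{enumerate}
\item The indivisible homogeneous structures in a countably infinite language of symmetric binary relations.
\item The indivisible homogeneous metric spaces with non-zero distances in $\mathbb{Q}\cap[1,2]$.
\item The indivisible directed graphs.
\item The elementarily indivisible triangle-free graphs, and likewise the $\Lww$-elementarily indivisible ones.
\end{enumerate}
In (1), hardness is witnessed by rank linear structures with free amalgamation, whose orbits have only two different ages.
\end{theorem}

Thus no Borel condition on the age, no well-foundedness condition, and indeed no $\bSigma^1_2$ condition characterizes the indivisible homogeneous structures. The first expectation of \cite{DLPS} is false, and the second holds even for homogeneous spaces. As an application, we obtain a computable homogeneous structure which is divisible, but not by any hyperarithmetic colouring.

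The proof assigns to each tree $T$ on $2\times\omega$ a homogeneous structure $\cM_T$, which is indivisible exactly when every section of $T$ has an infinite branch. Two ingredients have earlier sources. Branches are coded by the growth rate of convergent sequences of binary strings. This idea comes from the study of tall $F_\sigma$ ideals, which form a complete $\bPi^1_2$ set \cite{BKL,GH}; see in particular \cite{GV}. The strategy of building a blue copy out of failed attempts to build a red one goes back to \cite{KR}. Here there are infinitely many types over a finite set, and we make one attempt at each point of a compactification of the set of types.

We end by showing that rank linearity is insufficient even in a finite language, once ternary relations are allowed (Theorem \ref{finiteLang}). So the sufficiency half of \cite[Theorem 2.1]{Sa20} is false as stated. The necessity half and the binary theorem of \cite{Sa03} are not affected. Hu \cite{Hu} recently gave a ternary free amalgamation class in which a vertex has infinite big Ramsey degree, but that example rests on antichains of ages of orbits and so is not rank linear. We do not determine the complexity of indivisibility for structures homogeneous in a finite language.

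\section{Preliminaries}

All structures are countable and relational, and a subset is identified with the substructure it induces. A \emph{copy} of $\cM$ is the image of an embedding $\cM\to\cM$. An \emph{orbit} of a homogeneous structure is a non-empty set consisting of all points outside a finite set $F$ with a given quantifier-free type over $F$. A \emph{directed graph} is a set with one irreflexive binary relation. We use freely that there are finite triangle-free graphs of arbitrarily large chromatic number.

\subsection{Homogeneous labelled graphs}

Let $\Lambda$ be a countable set of \emph{labels} and let $*\notin\Lambda$. A \emph{labelled graph} is a set with a symmetric function $\lambda$ which assigns to each pair of distinct points a value in $\Lambda\cup\{*\}$. We view it as a structure with one binary relation for each label. A pair with $\lambda(x,y)=\gamma\in\Lambda$ is an \emph{edge}, or a \emph{$\gamma$-edge}, and the $\gamma$-edges form the \emph{$\gamma$-graph}. A set is a \emph{clique} if all its pairs are edges, and is \emph{edgeless} if none is. For $x\notin F$, the \emph{type} $\tp(x/F)$ is the function $f\mapsto\lambda(f,x)$ on $F$.

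Let $\cF$ be a set of finite cliques, each with at least three points. A labelled graph is \emph{$\cF$-free} if it embeds no member of $\cF$. The finite $\cF$-free labelled graphs have free amalgamation, so Fra\"iss\'e's theorem gives the following.

\begin{fact}[\cite{Fr}]\label{fraisse}
Up to isomorphism there is a unique countable $\cF$-free labelled graph $\cM$ in which every $\cF$-free one-point extension of a finite subset is realized. It is homogeneous and has the \emph{extension property}: if $F\subseteq\cM$ is finite, then every countable $\cF$-free extension of $F$ embeds into $\cM$ over $F$.
\end{fact}

A \emph{module} of an ordinary graph is a set $X$ of vertices such that each vertex outside $X$ is adjacent to all of $X$ or to none of it. The graph is \emph{prime} if its only module with at least two elements is the whole vertex set.

\begin{lemma}\label{prime}
Suppose a connected graph has no cycle of length $3$ or $4$, and no two vertices of degree one have a common neighbour. Then it is prime.
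\end{lemma}

\begin{proof}
Let $X$ be a proper module with $|X|\geq2$. By connectedness, some $t\notin X$ is adjacent to all of $X$. As there are no triangles, $X$ is independent. Any other neighbour of a point of $X$ would thus lie outside $X$, be adjacent to all of $X$, and close a $4$-cycle. So all points of $X$ have degree one and share the neighbour $t$, a contradiction.
\end{proof}

\begin{notation}
For $n<\omega$, let $W_n$ be the graph obtained from a cycle of length $n+5$ by attaching one new vertex to each of two adjacent vertices. The two new vertices are the \emph{leaves} of $W_n$.
\end{notation}

By Lemma \ref{prime}, each $W_n$ is prime, and so is each path with at least four vertices.

\subsection{Trees and complete sets}

A subset of a Polish space is \emph{$\bPi^1_2$-complete} if it is $\bPi^1_2$ and every $\bPi^1_2$ subset of $2^\omega$ is a continuous preimage of it. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$.

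A \emph{tree} is a set $T$ of pairs $(\sigma,u)\in2^{<\omega}\times\omega^{<\omega}$ with $|\sigma|=|u|$, closed under initial segments. Its \emph{section} at $z\in2^\omega$ is $T_z=\{u\mid(z\rest|u|,u)\in T\}$. We call $T$ \emph{total} if every section has an infinite branch. The usual normal form for $\bPi^1_2$ sets can be stated as follows; see \cite{Mo}.

\begin{fact}\label{normalForm}
For every $\bPi^1_2$ set $A\subseteq2^\omega$ there is a continuous map $a\mapsto T(a)$ such that $a\in A$ if and only if $T(a)$ is total. For every lightface $\Pi^1_2$ set $A\subseteq\omega$ there is a uniformly computable sequence of trees with the same property.
\end{fact}

\section{Homogeneous structures from trees}

Throughout this section $T$ is a tree. We first translate totality into a property of finite sets of binary strings, and then build that property into the age of a homogeneous structure.

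\begin{definition}
A set of $k+1$ binary strings is \emph{admissible} if there are an enumeration $t_0,\dots,t_k$ of it and a pair $(\sigma,u)\in T$ of length $k+1$ such that for all $i\leq k$,
\[ \sigma\rest(i+1)\sqsubseteq t_i\qquad\text{and}\qquad \max\{u(0),\dots,u(i)\}\leq|t_i|. \]
\end{definition}

Whether a given set is admissible can be decided by finitely many queries to $T$.

\begin{lemma}\label{admissible}
Let $z\in2^\omega$.
\begin{enumerate}
\item If $T_z$ has an infinite branch, then there are $m_0\leq m_1\leq\dots$ in $\omega$ such that whenever $s_j\sqsupseteq z\rest m_j$ for all $j\leq n$, every non-empty subset of $\{s_0,\dots,s_n\}$ is admissible.
\item If $s_0,s_1,\dots$ are distinct initial segments of $z$ and $\{s_0,\dots,s_k\}$ is admissible for all $k\geq3$, then $T_z$ has an infinite branch.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be a branch and put $m_j=\max\{j+1,y(0),\dots,y(j)\}$. List the subset without repetitions as $s_{j_0},\dots,s_{j_k}$ with $j_0<\dots<j_k$. Since $j_i\geq i$, we have $s_{j_i}\sqsupseteq z\rest m_i$. So $(z\rest(k+1),y\rest(k+1))$ is a witness.

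(2) Fix $k\geq3$, and take an enumeration $t_0,\dots,t_k$ and a pair $(\sigma,u)$ witnessing that $\{s_0,\dots,s_k\}$ is admissible. Then $\sigma\sqsubseteq t_k\sqsubseteq z$, so $u\in T_z$. For $j\leq k$, one of the $j+1$ strings $s_0,\dots,s_j$ is some $t_i$ with $i\geq j$. Hence
\[ u(j)\leq\max\{|s_0|,\dots,|s_j|\}. \]
This bound does not depend on $k$, so K\"onig's lemma gives a branch.
\end{proof}

\begin{notation}
From now on the set of labels is
\[ \Lambda=\{\delta_0,\delta_1,\alpha,\beta_0,\beta_1,\kappa\}\ \cup\ \big(2\times2^{<\omega}\big). \]
A label $(\eps,s)$ is a \emph{pointer}, with \emph{sign} $\eps$ and \emph{string} $s$. A \emph{$\delta$-edge} is an edge labelled $\delta_0$ or $\delta_1$. Fix a computable enumeration $\gamma_0,\gamma_1,\dots$ of $\Lambda\setminus\{\kappa\}$.

For $\eps<2$, an \emph{$\eps$-chain} is a sequence of distinct points $b_0,b_1,\dots$, possibly finite or empty, with $\lambda(b_i,b_{i+1})=\alpha$, and $\lambda(b_i,b_j)=\beta_\eps$ whenever $j>i+1$.
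\end{notation}

\begin{definition}\label{defMT}
The following cliques are \emph{forbidden}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A clique $\{c,x,y\}$ with $\lambda(c,x)=\delta_i$ and $\lambda(c,y)=\delta_j$, where $i=j$ or $\lambda(x,y)=\kappa$.
\item\label{F2} A clique whose $\kappa$-graph is isomorphic to some $W_n$, and in which the pair of leaves is not labelled $\gamma_n$.
\item\label{F3} A clique $\{c,b_0,\dots,b_k\}$ with $k\geq3$, where $b_0,\dots,b_k$ is an $\eps$-chain, $\lambda(c,b_i)=(\eps,s_i)$ for all $i$, the strings $s_i$ are pairwise distinct, and $\{s_0,\dots,s_k\}$ is not admissible.
\end{enumerate}
A labelled graph is \emph{$T$-free} if it contains no forbidden clique. Let $\cM_T$ be the homogeneous $T$-free labelled graph given by Fact \ref{fraisse}.
\end{definition}

By \ref{F1}, the $\delta_i$-neighbours of a point form an edgeless set, for each $i$. The tree enters only through \ref{F3}. The labels $\kappa$ and $\delta_1$ and the rule \ref{F2} are there to allow the passage to a finite language in Section \ref{secComplexity}.

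\begin{lemma}\label{glue}
Let $\cN$ be a labelled graph partitioned into a finite set $F$ and a non-empty set $Z$. Suppose that $Z$ is $T$-free, that $F\cup\{x\}$ is $T$-free for each $x\in Z$, and that each $f\in F$ satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item The value $\lambda(f,x)$ is the same for all $x\in Z$, and is not $\delta_0$ or $\delta_1$.
\item All $\lambda(f,x)$ for $x\in Z$ are pointers, and every non-empty finite set of their strings is admissible.
\end{enumerate}
Then $\cN$ is $T$-free.
\end{lemma}

\begin{proof}
Let $P\subseteq\cN$ be forbidden. Then $P$ meets $F$ and $|P\cap Z|\geq2$.

A clique of the form \ref{F1} is connected by its $\delta$-edges, and there is no $\delta$-edge between $F$ and $Z$. So $P$ is not of this form. It is not of the form \ref{F2}, since $P\cap Z$ would be a proper module of the prime graph $W_n$.

So $P=\{c\}\cup B$ is as in \ref{F3}, where $B$ is the chain. If $c\in Z$, then there are $f\in B\cap F$ and $b\in B\cap Z$. Now $\lambda(f,c)$ is a pointer and $\lambda(f,b)$ is not, which contradicts both (a) and (b). Hence $c\in F$. Then $B\cap Z$ has at least two points and is a module of the $\alpha$-graph of $B$, which is a path on at least four vertices. Thus $B\subseteq Z$. The strings $s_i$ are distinct, so $c$ fails (a) and satisfies (b). But then $\{s_0,\dots,s_k\}$ is admissible, a contradiction.
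\end{proof}

\begin{corollary}\label{orbits}
Every orbit of $\cM_T$ either is infinite and edgeless, or contains a copy of $\cM_T$. In particular, $\cM_T$ is rank linear and its orbits have two ages.
\end{corollary}

\begin{proof}
Let $O$ be the orbit given by a type $p$ over $F$. It is infinite by free amalgamation. If $p$ takes the value $\delta_0$ or $\delta_1$, then $O$ is edgeless by \ref{F1}. Otherwise extend $F$ by a structure $Z\cong\cM_T$, all of whose points have type $p$ over $F$. The result is $T$-free by Lemma \ref{glue}, so it embeds into $\cM_T$ over $F$.
\end{proof}

Of any two orbits of $\cM_T$, therefore, one embeds in the other. So $\cM_T$ also satisfies the criterion in the form in which it is quoted in \cite{DLPS}.

\section{(In)divisibility of the structures \texorpdfstring{$\cM_T$}{M(T)}}

This section contains the proof of the following equivalence, one direction in each subsection.

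\begin{theorem}\label{equivalence}
$\cM_T$ is indivisible if and only if $T$ is total.
\end{theorem}

\subsection{A well-founded section gives a colouring}

\begin{proposition}
If $T$ is not total, then $\cM_T$ is divisible.
\end{proposition}

\begin{proof}
Fix $z$ such that $T_z$ has no infinite branch, and let the universe of $\cM_T$ be $\omega$. Let $d(x)$ be the least $\delta_0$-neighbour of $x$. By \ref{F1}, the two ends of an edge have different values of $d$. Say that $n$ \emph{points at $x$ with sign $\eps$} if
\[ \lambda(n,x)=(\eps,s)\quad\text{for some }s\sqsubseteq z\text{ with }|s|>d(x). \]
Let $\chi(x)$ be the sign of the least $n$ which points at $x$, and let $\chi(x)=0$ if there is none.

Suppose that $\chi$ has the constant value $1-\eps$ on a copy $\cM'$. Fix $f\in\cM'$, and let $Y$ be the set of all $x\in\cM'$ at which $f$ points with sign $\eps$. For $x\in Y$, the least $n$ pointing at $x$ has sign $1-\eps$, so $n<f$. This partitions $Y$ into sets $Y_n$, $n<f$.

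Call a $(1-\eps)$-chain $b_0,b_1,\dots$ in $Y_n$ \emph{increasing} if the strings of the pointers $\lambda(n,b_i)$ strictly increase in length. These pointers have sign $1-\eps$ and their strings are initial segments of $z$. So by \ref{F3} and Lemma \ref{admissible}(2), no increasing chain is infinite. For each $n<f$ we can therefore choose a finite increasing chain $B_n$ in $Y_n$ to which no further point of $Y_n$ can be appended. Let $B=\bigcup_{n<f}B_n$, and let $\ell$ bound the lengths of the strings of all $\lambda(n,b)$ with $b\in B_n$.

Let $J$ be a finite triangle-free graph of chromatic number greater than $\ell$. Choose distinct points $v_j\in\cM'\setminus(B\cup\{f\})$, for $j\in J$, with no edges to each other or to $B\cup\{f\}$. Choose $t\sqsubseteq z$ with $|t|>v_j$ for all $j$. Extend $B\cup\{f\}\cup\{v_j\mid j\in J\}$ by new points $x_j$, $j\in J$, with exactly the following new edges:
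\begin{itemize}
\item $\lambda(v_j,x_j)=\delta_0$, and $\lambda(x_j,x_{j'})=\delta_0$ if $j,j'$ are adjacent in $J$;
\item $\lambda(f,x_j)=(\eps,t)$;
\item $\lambda(b,x_j)=\alpha$ if $b$ is the last point of some $B_n$, and $\lambda(b,x_j)=\beta_{1-\eps}$ for all other $b\in B$.
\end{itemize}

We check that no forbidden clique contains a point $x_j$. A clique as in \ref{F1} is connected by $\delta$-edges, so it would consist of points of the forms $x_i$ and $v_i$, and these span no triangle. In \ref{F2} every point lies on a $\kappa$-edge, and $x_j$ does not. In \ref{F3}, since $x_j$ lies on only one pointer, $x_j$ would belong to the chain, with $c=f$, and the chain would be an $\eps$-chain. But every point of an $\eps$-chain with at least four points lies on a $\beta_\eps$-edge, and $x_j$ does not.

By the extension property we may assume that all $x_j$ lie in $\cM'$. Then $d(x_j)\leq v_j<|t|$, so $x_j\in Y$. The map $j\mapsto d(x_j)$ is a proper colouring of $J$, so $d(x_j)\geq\ell$ for some $j$. Let $x_j\in Y_n$. The string of $\lambda(n,x_j)$ has length greater than $d(x_j)\geq\ell$. Hence $x_j$ can be appended to $B_n$, a contradiction.
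\end{proof}

\subsection{Total trees give monochromatic copies}

In this subsection $T$ is total and $\cM=\cM_T$. Let $\cA=\{a_0,a_1,\dots\}$ be a structure isomorphic to $\cM$ and disjoint from it. Fix a colouring of $\cM$ in red and blue with no red copy. We have to find a blue copy.

\begin{notation}
Let
\[ \Omega=\{*,\alpha,\beta_0,\beta_1,\kappa\}\ \cup\ \big(2\times2^{\leq\omega}\big). \]
For $z\in2^\omega$, the basic neighbourhoods of $(\eps,z)$ are the sets $\{(\eps,w)\mid w\sqsupseteq z\rest m\}$, $m<\omega$. All other points are isolated. This makes $\Omega$ a compact space. If $x$ has no $\delta$-edge to a finite set $F$, then $\tp(x/F)$ is a point of the compact space $\Omega^F$.

For each $z\in2^\omega$ fix numbers $m^z_i$ as in Lemma \ref{admissible}(1). Put
\[ V_i(\eps,z)=\{(\eps,w)\in\Omega\mid w\sqsupseteq z\rest m^z_i\}, \]
and put $V_i(q)=\{q\}$ for isolated $q\in\Omega$. For $\pi\in\Omega^F$ let $V_i(\pi)=\prod_{f\in F}V_i(\pi(f))$. This is an open neighbourhood of $\pi$.
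\end{notation}

\begin{lemma}\label{cover}
Let $F\subseteq H\subseteq\cM$ be finite. Then there are finitely many triples $(U_j,G_j,r_j)$, where the sets $U_j$ cover $\Omega^F$, each $G_j\subseteq\cM\setminus H$ is finite, and $r_j:G_j\to\Lambda\cup\{*\}$, such that the following hold.
\begin{enumerate}
\item Every $x\in\cM\setminus(H\cup G_j)$ with $\tp(x/F)\in U_j$ and $\tp(x/G_j)=r_j$ is blue.
\item Suppose $F\cup G_j$ is extended by a new point $x$ with $\tp(x/F)\in U_j$ and $\tp(x/G_j)=r_j$. If $F\cup\{x\}$ is $T$-free, then so is $F\cup G_j\cup\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it is enough to find, for each $\pi\in\Omega^F$, a triple $(U,G,r)$ satisfying (1) and (2) in which $U$ is an open neighbourhood of $\pi$.

For as long as possible, choose distinct red points $g_0,g_1,\ldots\in\cM\setminus H$ such that
\[ \tp(g_i/F)\in V_i(\pi)\qquad\text{and}\qquad\lambda(g_k,g_i)=\lambda(a_k,a_i)\ \text{ for all }k<i. \]
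Since there is no red copy, we reach some $i\geq0$ for which $g_i$ cannot be chosen. Put $U=V_i(\pi)$, $G=\{g_k\mid k<i\}$ and $r(g_k)=\lambda(a_k,a_i)$. Then (1) holds.

For (2), apply Lemma \ref{glue} with $Z=G\cup\{x\}$. This set is isomorphic to $\{a_0,\dots,a_i\}$, so it is $T$-free. Each $F\cup\{g_k\}$ is a subset of $\cM$, and $F\cup\{x\}$ is $T$-free by assumption. Let $f\in F$. If $\pi(f)$ is isolated, then $f$ satisfies (a). If $\pi(f)=(\eps,z)$ with $z\in2^\omega$, then the edges from $f$ to $g_0,\dots,g_{i-1},x$ are pointers whose strings extend $z\rest m^z_0,\dots,z\rest m^z_i$ respectively. So $f$ satisfies (b), by Lemma \ref{admissible}(1).
\end{proof}

The blue copy is built one point at a time. Along the way we prescribe how the points of $\cA$ that are not yet placed will be joined to a growing finite part of $\cM$. Write $\cA_n=\{a_i\mid i\geq n\}$.

\begin{definition}
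A \emph{plan of length $n$} consists of distinct blue points $e_0,\dots,e_{n-1}$ of $\cM$, forming a set $F$, a finite set $H$ with $F\subseteq H\subseteq\cM$, a $T$-free labelled graph $\cN$ on $H\cup\cA_n$ which agrees with $\cM$ on $H$, and a set of \emph{secured} points of $\cA_n$, subject to the following. (Types of points of $\cA_n$ are taken in $\cN$.)
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The map which sends $a_i$ to $e_i$ for $i<n$ and fixes $\cA_n$ is an embedding $\cA\to\cN$.
\item\label{P2} If $a$ is secured, then every $x\in\cM\setminus H$ with $\tp(x/H)=\tp(a/H)$ is blue.
\item\label{P3} If $a\in\cA_n$ is not secured, then it has no $\delta$-edge to $F$ and no edge to $H\setminus F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{secure}
Given a plan and an edgeless set $X\subseteq\cA_n$ of unsecured points, there is a plan with the same $e_0,\dots,e_{n-1}$ whose secured points are the old ones together with those of $X$.
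\end{lemma}

\begin{proof}
Take triples $(U_j,G_j,r_j)$ for $F\subseteq H$ from Lemma \ref{cover}. Let $H'=H\cup\bigcup_jG_j$, with the structure induced by $\cM$. The sets $G_j$ may overlap. For $a\in X$, by \ref{P3}, we can choose $j(a)$ with $\tp(a/F)\in U_{j(a)}$. Define $\cN'$ on $H'\cup\cA_n$, extending both $\cN$ and $H'$, as follows. Join each $a\in X$ to $G_{j(a)}$ according to $r_{j(a)}$, and put no other edges between $\cA_n$ and $H'\setminus H$.

Suppose $P\subseteq\cN'$ is a forbidden clique. It lies neither in $\cN$ nor in $H'$, so it contains some $g\in H'\setminus H$ and some $a\in\cA_n$. Every point of $P\cap\cA_n$ is joined to $g$, and so belongs to $X$. As $X$ is edgeless, $P\cap\cA_n=\{a\}$. The other points of $P$ are neighbours of $a$ in $H'$, so by \ref{P3} they lie in $F\cup G_{j(a)}$. This contradicts Lemma \ref{cover}(2). Hence $\cN'$ is $T$-free.

Condition \ref{P1} is unchanged. Condition \ref{P2} holds for the points of $X$ by Lemma \ref{cover}(1), and it persists for the old secured points because $H\subseteq H'$. The remaining unsecured points have received no new edges, so \ref{P3} holds.
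\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
It remains to construct the blue copy. Start with the plan of length $0$ in which $H=\emptyset$, $\cN=\cA$ and no point is secured.

Given a plan of length $n$, apply Lemma \ref{secure} up to three times. First secure $a_n$, if it is not yet secured. Then secure its unsecured $\delta_0$-neighbours in $\cA_n$, and then its unsecured $\delta_1$-neighbours in $\cA_n$. Each of these sets is edgeless, by \ref{F1}.

In the resulting plan $H\cup\{a_n\}$ is $T$-free, so some $e_n\in\cM\setminus H$ has $\tp(e_n/H)=\tp(a_n/H)$. By \ref{P2}, $e_n$ is blue. Rename $a_n$ as $e_n$ in $\cN$, and add $e_n$ to both $F$ and $H$. Conditions \ref{P1} and \ref{P2} persist. So does \ref{P3}, because $H\setminus F$ is unchanged and no unsecured point has a $\delta$-edge to $a_n$. We have obtained a plan of length $n+1$.

By \ref{P1}, the map $a_n\mapsto e_n$ is an embedding of $\cA$ into $\cM$, and its image is blue.
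\end{proof}

\section{The complexity of (elementary) indivisibility}\label{secComplexity}

We now derive Theorem \ref{main}. This requires a uniform presentation of $\cM_T$, and a way of recovering all its labels from one binary relation.

\begin{lemma}\label{presentation}
$\cM_T$ has a presentation with universe $\omega$ which is computable from $T$, uniformly in $T$. In particular, it depends continuously on $T$.
\end{lemma}

\begin{proof}
Fix a computable list $(F_n,p_n)_{n<\omega}$ in which every pair consisting of a finite $F\subseteq\omega$ and a map $p:F\to\Lambda\cup\{*\}$ occurs infinitely often. Suppose the structure on $\{0,\dots,n-1\}$ is defined. If it contains $F_n$, and the one-point extension of $F_n$ of type $p_n$ is $T$-free, join $n$ to $F_n$ according to $p_n$. This test needs finitely many queries to $T$. Put no other edges between $n$ and smaller points. Since only cliques are forbidden, the result is $T$-free, and by Fact \ref{fraisse} it is isomorphic to $\cM_T$.
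\end{proof}

From now on $\cM_T$ denotes this presentation.

\begin{definition}
Let $\Gamma_T$ be the graph on $\omega$ whose edges are the $\delta$-edges of $\cM_T$. Let $\cD_T$ be the directed graph on $\omega$ in which each $\kappa$-edge of $\cM_T$ gives one arc, from its smaller end to its larger end, and each other edge of $\cM_T$ gives arcs in both directions.
\end{definition}

A triangle of $\delta$-edges has two edges with the same label, so $\Gamma_T$ is triangle-free by \ref{F1}.

\begin{lemma}\label{definable}\
\begin{enumerate}
\item In $\cM_T$, $\lambda(x,y)=\gamma_n$ if and only if $x,y$ are the leaves of a clique whose $\kappa$-graph is isomorphic to $W_n$.
\item Every relation of $\cM_T$ is first-order definable in $\Gamma_T$ without parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is \ref{F2}. For the other, consider the clique with $\kappa$-graph $W_n$ in which the pair of leaves is labelled $\gamma_n$ and all remaining pairs are labelled $\alpha$. It has at most one $\delta$-edge and at most one pointer, and no proper subset of $W_n$ induces any $W_m$. So it is $T$-free, and the extension property applies.

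(2) Let $S$ be a finite set without $\delta$-edges. We claim that $S$ has a common neighbour in $\Gamma_T$ if and only if $S$ has no $\kappa$-edge and can be partitioned into two edgeless sets. Necessity is \ref{F1}. Conversely, given such a partition $S_0\cup S_1$, join a new point $c$ to $S_i$ by $\delta_i$-edges. All edges at $c$ are $\delta$-edges, so $c$ is in no clique of the form \ref{F2} or \ref{F3}. Only $c$ lies on two $\delta$-edges, and so \ref{F1} does not occur either. The claim follows from the extension property.

Thus two distinct points form a $\kappa$-edge if and only if, in $\Gamma_T$, they are non-adjacent and have no common neighbour. Also, a three-element set without $\delta$-edges or $\kappa$-edges is a clique of $\cM_T$ if and only if it has no common neighbour in $\Gamma_T$. Every edge with a label outside $\{\delta_0,\delta_1,\kappa\}$ lies in such a clique, since a third point can be joined to both its ends by $\alpha$-edges. Hence the set of $\kappa$-edges and the set of all edges of $\cM_T$ are definable in $\Gamma_T$. By (1), so is every label.
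\end{proof}

\begin{proposition}\label{transfer}
The following are equivalent.
\begin{enumerate}
\item $\cM_T$ is indivisible.
\item $\cD_T$ is indivisible.
\item $\Gamma_T$ is $\Lww$-elementarily indivisible.
\item $\Gamma_T$ is elementarily indivisible.
\end{enumerate}
\end{proposition}

\begin{proof}
A self-embedding of $\cD_T$ preserves edges, non-edges and the $\kappa$-graph of $\cM_T$. By Lemma \ref{definable}(1) it is a self-embedding of $\cM_T$, so (2) implies (1). Since all orbits are infinite, every copy of $\cM_T$ contains the image of a self-embedding of $\cM_T$ which is increasing as a map $\omega\to\omega$. Such a map is a self-embedding of $\cD_T$, so (1) implies (2).

By homogeneity, a self-embedding of $\cM_T$ agrees on each finite set with an automorphism of $\cM_T$, hence of $\Gamma_T$. It is therefore an $\Lww$-elementary self-embedding of $\Gamma_T$, so (1) implies (3). Clearly (3) implies (4). Finally, an elementary self-embedding of $\Gamma_T$ is a self-embedding of $\cM_T$ by Lemma \ref{definable}(2), so (4) implies (1).
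\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Homogeneity is a Borel property of a structure, and being an embedding or an elementary embedding is a Borel property of a structure and a map. By Scott's isomorphism theorem, a map $e:\cM\to\cM$ is $\Lww$-elementary if and only if $(\cM,\bar a)\cong(\cM,e(\bar a))$ for all finite tuples $\bar a$, which is an analytic condition. So all the sets in the theorem are $\bPi^1_2$.

For hardness, by Fact \ref{normalForm}, it suffices to reduce the set of total trees continuously to each of them. For (1) use $T\mapsto\cM_T$, with Theorem \ref{equivalence} and Lemma \ref{presentation}. The last sentence of the theorem is then Corollary \ref{orbits}. For (3) and (4) use $T\mapsto\cD_T$ and $T\mapsto\Gamma_T$, with Proposition \ref{transfer}.

For (2), fix an injection $\rho:\Lambda\cup\{*\}\to\mathbb{Q}\cap[1,2]$, and let the distance between distinct $x,y\in\cM_T$ be $\rho(\lambda(x,y))$. The triangle inequality is automatic, and the partial isometries are exactly the partial isomorphisms of $\cM_T$. So this space is homogeneous, and it is indivisible if and only if $\cM_T$ is.
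\end{proof}

\begin{remark}
Every countable triangle-free graph, with its edges labelled $\delta_0$, is $T$-free. So each $\Gamma_T$ is bi-embeddable with the triangle-free Henson graph, and is indivisible by \cite{KR}. Thus elementary indivisibility is $\bPi^1_2$-hard even within one bi-embeddability class of indivisible graphs.
\end{remark}

\subsection{Computable structures}

Proofs of divisibility usually exhibit a colouring which is defined arithmetically from an enumeration of the structure. Such colourings do not always exist.

\begin{corollary}
There is a computable homogeneous labelled graph which is divisible, although every hyperarithmetic colouring of it in two colours has a monochromatic copy.
\end{corollary}

\begin{proof}
Let $A\subseteq\omega$ be $\Pi^1_2$ and not $\Sigma^1_1$, and take trees $T(n)$ from Fact \ref{normalForm}. The structures $\cM_{T(n)}$ are uniformly computable. If none of them is as required, then by Theorem \ref{equivalence}, $n\notin A$ if and only if some hyperarithmetic colouring of $\cM_{T(n)}$ has no monochromatic copy. Having no monochromatic copy is a $\Pi^1_1$ property of $n$ and the colouring. By Kleene's theorem \cite[4D.3]{Mo}, the class $\Pi^1_1$ is closed under existential quantification over hyperarithmetic reals. So $A$ is $\Sigma^1_1$, a contradiction.
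\end{proof}

\section{Rank linearity in a finite language}

The structures $\cM_T$ have infinitely many relations, and by \cite{Sa03} a divisible rank linear binary structure with free amalgamation must. In this section we show that ternary relations remove the restriction.

\begin{theorem}\label{finiteLang}
There is a divisible, rank linear, homogeneous structure in a finite language of arity three, whose age has free amalgamation and is defined by finitely many forbidden substructures.
\end{theorem}

\begin{definition}
Consider symmetric binary relations $\delta,\alpha$, binary relations $\to_0,\to_1$ called \emph{arrows}, and symmetric ternary relations $R_0,R_1$, all holding only on tuples of distinct points. Let $\cK$ be the class of finite structures in which each pair carries at most one binary relation (an arrow in one direction only), and which contain neither of the following.
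\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} A triangle of $\delta$-edges.
\item\label{G2} Four points $h,y,x,x'$ such that $h$ is $\alpha$-joined to each of $y,x,x'$, no binary relation holds between $x$ and $x'$, and for some $\eps<2$,
\[ y\to_\eps x,\qquad y\to_\eps x',\qquad R_\eps(h,x,x'). \]
\end{enumerate}
\end{definition}

In both configurations any two points occur together in some relation. So $\cK$ has free amalgamation. Let $\cM$ be its Fra\"iss\'e limit, with universe $\omega$. Theorem \ref{finiteLang} follows from the next two lemmas.

\begin{lemma}
The age of an orbit of $\cM$ is either $\cK$ or the class of members of $\cK$ without $\delta$-edges. In particular, $\cM$ is rank linear.
\end{lemma}

\begin{proof}
Let the orbit be given by a quantifier-free type $p$ over $F$. If $p$ contains a $\delta$-edge to $F$, then the orbit has no $\delta$-edges, by \ref{G1}. Let $C\in\cK$, and assume in this case that $C$ has no $\delta$-edges. Form a structure on the disjoint union $F\cup C$ in which every point of $C$ realizes $p$, and no ternary relation holds on two points of $C$ and one of $F$. It suffices to show that this structure is in $\cK$.

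A forbidden configuration would meet $F$ and have at least two points in $C$. For \ref{G1} this is excluded by the assumption on $C$. Consider \ref{G2}, and note that a point of $F$ has the same binary relation to all points of $C$. Suppose $h\in C$. If $y\in F$, then one of $x,x'$ is in $C$, and $y$ is related differently to it and to $h$. If $y\in C$, then one of $x,x'$ is in $F$, and it is related differently to $y$ and to $h$. So $h\in F$. If $x\in F$, then $y,x'\in C$, and $x$ is related differently to these two points. Thus $x\in C$, and likewise $x'\in C$. But then $R_\eps(h,x,x')$ fails.
\end{proof}

\begin{lemma}
$\cM$ is divisible.
\end{lemma}

\begin{proof}
Let $d(x)$ be the least $\delta$-neighbour of $x$. By \ref{G1}, the ends of a $\delta$-edge have different values of $d$. Define an equivalence relation by
\[ x\approx y\iff d(x)=d(y)\ \text{ and }\ \alpha(n,x)\leftrightarrow\alpha(n,y)\text{ for all }n\leq d(x). \]
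Given $x$, take the least $y\approx x$ which sends an arrow to $x$, and let $\chi(x)$ be the index of that arrow. If there is no such $y$, let $\chi(x)=0$.

Suppose that $\chi$ has the constant value $1-\eps$ on a copy $\cM'$. Fix $h\in\cM'$ and a finite triangle-free graph $J$ of chromatic number greater than $h$. Choose distinct $v_j\in\cM'\setminus\{h\}$, for $j\in J$, with no relations among themselves or with $h$. Let
\[ X=\{x\in\cM'\mid\alpha(h,x),\ d(x)\geq h,\text{ and }\delta(v_j,x)\text{ for some }j\in J\}. \]
As $d$ is bounded on $X$, this set meets only finitely many $\approx$-classes. Let $Y\subseteq X$ be a finite set meeting each of them, and choose $\ell$ greater than all members of $Y$. Note that $Y$ contains neither $h$ nor any $v_j$.

Extend $\{h\}\cup Y\cup\{v_j\mid j\in J\}$ by new points $x_{j,i}$, for $j\in J$ and $i\leq\ell$, with exactly the following new relations:
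\begin{itemize}
\item $\alpha(h,x_{j,i})$, $\delta(v_j,x_{j,i})$, and $y\to_\eps x_{j,i}$ for all $y\in Y$;
\item $\delta(x_{j,i},x_{j',i'})$ whenever $j,j'$ are adjacent in $J$;
\item $R_{1-\eps}(h,x_{j,i},x_{j,i'})$ whenever $i\neq i'$.
\end{itemize}
There is no $\delta$-triangle, as $J$ is triangle-free. Suppose a configuration \ref{G2} contains a new point. New points send no arrows, so this point lies in the ternary relation of the configuration. That relation is then $R_{1-\eps}$ and involves two new points, one of which must receive an arrow $\to_{1-\eps}$. No new point does. So the extension is in $\cK$, and we may assume that all $x_{j,i}$ lie in $\cM'$.

Fix $j$, and suppose that $d(x_{j,i})\geq h$ for all $i\leq\ell$. Then $x_{j,i}\in X$, so it receives an arrow from a point of $Y$ in its own class. Hence the least $y_i\approx x_{j,i}$ sending an arrow to $x_{j,i}$ exists and is smaller than $\ell$. Since $\chi(x_{j,i})=1-\eps$, we have $y_i\to_{1-\eps}x_{j,i}$. Since $h\leq d(x_{j,i})$, we have $\alpha(h,y_i)$. By the pigeonhole principle $y_i=y_{i'}$ for some $i\neq i'$. Then $h,y_i,x_{j,i},x_{j,i'}$ form a configuration \ref{G2} in $\cM$, which is impossible.

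So for each $j$ there is $i(j)$ with $d(x_{j,i(j)})<h$. The map $j\mapsto d(x_{j,i(j)})$ is a proper colouring of $J$ with at most $h$ colours, a contradiction.
\end{proof}

Theorem \ref{finiteLang} shows that the known criterion fails in finite languages, but not that every criterion does. Two cases of Question \ref{Qmain} remain open.

\begin{question}
Is indivisibility a Borel property of structures that are homogeneous in a finite relational language? Is it Borel at least for those with free amalgamation?
\end{question}

\begin{question}
Is the set of indivisible undirected graphs on $\omega$ $\bPi^1_2$-complete?
\end{question}

\end{document}
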